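# Channel resolvability from the inequality log v ≤ v − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Yagi's formulas for the δ-resolvability of a general source and channel. Achievability follows by taking the expectation of one elementary inequality between real numbers. It needs no truncation of the channel, no variance estimate and no auxiliary distance. The converse is a pointwise bound, and Yagi's two formulas turn out to agree term by term. One argument covers the ordinary and optimistic formulas, at first and second order.

## 1. The theorem

Alphabets are finite or countable, and logarithms are natural. The variational distance is

$$d(Q,Q')=\tfrac12\sum_y|Q(y)-Q'(y)|=\sum_y\big(Q(y)-Q'(y)\big)^+ .$$

A *code of size $M$* is a list of $M$ channel inputs, with repetitions allowed. Its input distribution is that of a uniformly chosen entry.

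Let $(W_n)$ be an arbitrary sequence of channels. Fix real numbers $a_n$ and positive numbers $b_n\to\infty$, and put

$$\ell_n(t)=\frac{\log t-a_n}{b_n}.$$

First-order rates correspond to $(a_n,b_n)=(0,n)$. Second-order rates around $R$ correspond to $(nR,\sqrt n)$.

For a sequence $\mathbf P=(P_n)$ of input distributions, let $(X_n,Y_n)$ have law $P_n(x)W_n(y|x)$, and let $Q_n$ be the law of $Y_n$. For a sequence $\mathbf Z=(Z_n)$ of distributions on the output alphabets, define

$$\overline D_\varepsilon(\mathbf P,\mathbf Z)=\inf\Big\{\alpha\in\mathbb R:\ \limsup_n\Pr\Big[\ell_n\Big(\frac{W_n(Y_n|X_n)}{Z_n(Y_n)}\Big)>\alpha\Big]\le\varepsilon\Big\}.$$

The ratio is $+\infty$ when its denominator vanishes, and $\inf\emptyset=+\infty$. With $\mathbf Q=(Q_n)$, set

$$\overline I(\mathbf P)=\overline D_0(\mathbf P,\mathbf Q),$$

$$\overline J(\mathbf P)=\sup\Big\{\overline D_\varepsilon(\mathbf P,\mathbf Z):\ \varepsilon\ge0,\ \limsup_n d(Q_n,Z_n)\le\varepsilon\Big\}.$$

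At first order, $\overline I$ is the spectral sup-mutual information rate.

Let $Q_n^0$ be the output distributions of the given source, and fix $\delta\in[0,1)$. Let $\mathcal B$ be either of the classes

$$B_\delta=\{\mathbf P:\limsup_n d(Q_n,Q_n^0)\le\delta\},\qquad B_\delta^*=\{\mathbf P:\liminf_n d(Q_n,Q_n^0)\le\delta\}.$$

The *resolvability* $S(\mathcal B)$ is the infimum of $\limsup_n\ell_n(M_n)$ over all sequences of codes, of sizes $M_n$, whose sequence of input distributions lies in $\mathcal B$. The class $B_\delta$ gives the ordinary δ-resolvability, and $B_\delta^*$ gives the optimistic one.

**Theorem (Yagi [1]).** For every source, channel and $\delta\in[0,1)$, and for both choices of $\mathcal B$,

$$S(\mathcal B)=\inf_{\mathbf P\in\mathcal B}\overline I(\mathbf P)=\inf_{\mathbf P\in\mathcal B}\overline J(\mathbf P).$$

The first-order scale gives the main results of [1], Theorems 3 and 4. The second-order scale gives Theorems 8 and 9 there.

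## 2. Earlier proofs and what is new

The substantial part of the theorem is achievability. It rests on soft covering, due in this generality to Han and Verdú [2]. For a single channel $W$ with input $X$ and output $Y\sim Q$, write $\rho=W(Y|X)/Q(Y)$. The shortest earlier proofs that I know are of two kinds.

**Truncation and second moment.** Yagi quotes Hayashi's bound [3, Theorem 2]: for every $u>0$, some code of size $M$ has error at most

$$\Pr[\rho>u]+\tfrac12\sqrt{u/M}.$$

Hayashi credits essentially the same bound to Oohama; see also Cuff [4]. The proof splits the channel, the target and the code's output at the threshold $u$. It separates the pieces by the triangle inequality, passes from $L^1$ to $L^2$ by Cauchy–Schwarz and Jensen, and computes a variance.

**Fidelity.** Yassaee's method [5] avoids splitting by working with $F=\sum_y\sqrt{Q(y)Q'(y)}$ instead of $d$. It singles out the transmitted codeword by symmetry and applies Jensen's inequality conditionally to the others. It then needs the separate inequality $d\le\sqrt{1-F^2}$ to return to $d$.

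Other routes need more machinery or more hypotheses. The relative-entropy argument [6] leads to $\mathbb E\log(1+\rho/M)$, which can be infinite in the present setting. Li and Anantharam [7] use Poisson processes. Takahashi and Watanabe [8] combine truncation with multiplicative weights, on finite alphabets.

For the converse, Yagi proves a finite-length bound with an arbitrary reference distribution, using an idea of Watanabe and Hayashi [9]. He deduces the converse for $\overline I$ from the converse for $\overline J$.

**What is new.**

1. Soft covering is obtained as the expectation of the numerical inequality (3) below. Its three terms have exactly computable expectations: the error, and the two terms of the bound. The only analytic fact used is $\log v\le v-1$. This removes the splitting and the variance computation of the first method, without the change of distance or the conditional Jensen step of the second.
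2. We prove that $\overline J(\mathbf P)=\overline I(\mathbf P)$ for every $\mathbf P$, whereas [1] equates only the infima. The second formula therefore needs no coding argument, and the converse needs no finite-length distance bound.
3. As a supplement, Section 4 replaces the appendix of [1], on memoryless channels, by a short argument without types.

Replacing a hard cutoff by a logarithm and a product of known mean is an idea from mean estimation; see Catoni [10] and Waudby-Smith and Ramdas [11]. I have not seen it used for soft covering. Steps 1 and 3 below use, separately, the two observations that are combined in the converse lemmas of [1] and [9].

## 3. The proof

This section uses no outside results.

**Lemma.** Let $(X,Y)$ have law $P(x)W(y|x)$, let $Q$ be the law of $Y$, and let $\rho=W(Y|X)/Q(Y)$. For every integer $M\ge1$ and every $c>0$, some code $C$ of size $M$ has an output distribution $Q_C$ with

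$$d(Q_C,Q)\le\mathbb E\,\frac{\rho}{\rho+c}+\frac cM. \tag{1}$$

In particular, for every $u>0$, some code of size $M$ satisfies

$$d(Q_C,Q)\le\Pr[\rho>u]+2\sqrt{u/M}. \tag{2}$$

*Proof.* For $r\ge0$, the inequality $1-1/v\le\log v$ at $v=(r+c)/(1+c)$ gives

$$r-1=\frac{r(r-1)}{r+c}+c\,\frac{r-1}{r+c}\ \le\ \frac{r^2}{r+c}+c\log\frac{r+c}{1+c}.$$

Sum this over $r_1,\dots,r_M\ge0$, and bound the logarithm of the resulting product by the product itself. The right side is then nonnegative, so

$$\Big(\sum_{i=1}^M(r_i-1)\Big)^+\ \le\ \sum_{i=1}^M\frac{r_i^2}{r_i+c}+c\prod_{i=1}^M\frac{r_i+c}{1+c}. \tag{3}$$

Draw codewords $x_1,\dots,x_M\sim P$ and a point $y\sim Q$, all independently. Put $r_i=W(y|x_i)/Q(y)$ and take expectations in (3).

- The left side has mean $M\,\mathbb E\,d(Q_C,Q)$, because $\sum_i r_i=MQ_C(y)/Q(y)$ and $Q_C$ vanishes wherever $Q$ does.
- Each term $r_i^2/(r_i+c)$ has mean $\mathbb E[\rho/(\rho+c)]$, because one factor $r_i$ turns the weight $P(x_i)Q(y)$ into $P(x_i)W(y|x_i)$.
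- The product has mean $1$, because given $y$ the $r_i$ are independent with mean $1$.

So (1) holds on average over $C$, and hence for some $C$. For (2), use $\rho/(\rho+c)\le\mathbf 1\{\rho>u\}+u/c$ and take $c=\sqrt{uM}$. ∎

The constant $2$ in (2) is larger than Hayashi's $\tfrac12$. This has no effect on the theorem.

**Proof of the theorem.**

*Step 1: $S(\mathcal B)\ge\inf_{\mathcal B}\overline I$.* A code of size $M$ satisfies

$$W(y|x)\le M\,Q_C(y)\quad\text{for every codeword }x\text{ and every }y, \tag{4}$$

since the left side is one of the $M$ terms whose sum is the right side. Hence every sequence of codes has $\overline I\le\limsup_n\ell_n(M_n)$. Take the infimum over code sequences in $\mathcal B$.

For the other two steps, fix $\mathbf P$ with $\overline I(\mathbf P)<+\infty$, since otherwise their claims are trivial. Fix a real $\alpha>\overline I(\mathbf P)$ and $\gamma>0$. Put

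$$u_n=e^{a_n+\alpha b_n},\qquad K_n=e^{\gamma b_n},\qquad p_n=\Pr\big[W_n(Y_n|X_n)>u_nQ_n(Y_n)\big].$$

Then $p_n\to0$, $K_n\to\infty$ and $\ell_n(K_nu_n)=\alpha+\gamma$.

*Step 2: if $\mathbf P\in\mathcal B$, then $S(\mathcal B)\le\overline I(\mathbf P)$.* By (2), there are codes $C_n$ of size $M_n=\lceil K_nu_n\rceil$ with

$$d(Q_{C_n},Q_n)\le p_n+2/\sqrt{K_n}\to0 .$$

By the triangle inequality this code sequence lies in $\mathcal B$, for either choice of $\mathcal B$.

To check that rounding up does not affect the rate, sum $P_n(x)W_n(y|x)$ over the pairs with $W_n(y|x)\le u_nQ_n(y)$. This gives $1-p_n\le u_n$. So $K_nu_n\to\infty$, and $\ell_n(M_n)\to\alpha+\gamma$. Now let $\alpha\downarrow\overline I(\mathbf P)$ and $\gamma\downarrow0$.

Steps 1 and 2 prove the first formula.

*Step 3: $\overline J(\mathbf P)\le\overline I(\mathbf P)$.* Suppose $\limsup_n d(Q_n,Z_n)\le\varepsilon$. The set $A_n=\{y:Q_n(y)>K_nZ_n(y)\}$ has $Z_n(A_n)\le1/K_n$. Therefore

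$$\Pr\big[W_n(Y_n|X_n)>K_nu_nZ_n(Y_n)\big]\le p_n+Q_n(A_n)\le p_n+\frac1{K_n}+d(Q_n,Z_n).$$

The upper limit of the right side is at most $\varepsilon$, so $\overline D_\varepsilon(\mathbf P,\mathbf Z)\le\alpha+\gamma$. Again let $\alpha\downarrow\overline I(\mathbf P)$ and $\gamma\downarrow0$.

The reverse inequality $\overline J\ge\overline I$ follows from the choice $\varepsilon=0$, $\mathbf Z=\mathbf Q$. Thus $\overline J(\mathbf P)=\overline I(\mathbf P)$ for every $\mathbf P$, which proves the second formula. ∎

## 4. Supplement: the memoryless formula

Yagi introduces $\overline J$ in order to derive a single-letter formula [1, Theorem 7], which extends the result of [9]. That formula also has a short direct proof.

Watanabe and Hayashi use a linear program to control nearly correct types. We instead use an optimal dual solution as a test statistic. Besides Chebyshev's inequality, we need only finite-dimensional linear programming duality: if $\max\{h^{\mathsf T}p:Ap=q,\ p\ge0\}$ is feasible and bounded, it equals $\min\{q^{\mathsf T}g:A^{\mathsf T}g\ge h\}$, and the minimum is attained.

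Let $W$ be a channel on finite alphabets, and let $Q$ be one of its output distributions. Write $I(P,W)$ for mutual information and $H$ for entropy, and put

$$I^*=\min\{I(P,W):PW=Q\}.$$

**Proposition.** Consider codes for $W^{\otimes n}$.

(a) If $R>I^*$, there are codes $C_n$ of size $\lceil e^{nR}\rceil$ with $d(Q_{C_n},Q^{\otimes n})\to0$.

(b) There is a constant $V=V(W,Q)$ such that, for every $n$, every code $C$ of size $M$ and every $\gamma>0$,

$$1-d(Q_C,Q^{\otimes n})\le\frac{2V}{n\gamma^2}+Me^{-n(I^*-2\gamma)}.$$

*Proof.* (a) Let $P$ attain $I^*$, and apply (2) to $P^{\otimes n}$ with $u=e^{n(R+I^*)/2}$. Here $\log\rho$ is a sum of $n$ i.i.d. bounded terms of mean $I^*$, so both terms in (2) tend to $0$.

(b) The constraints $P\ge0$ and $PW=Q$ force $\sum_xP(x)=1$. Under them, the maximum of $\sum_xP(x)H(W(\cdot|x))$ is $H(Q)-I^*$. By duality there is a real function $g$ with

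$$\sum_yW(y|x)g(y)\ge H(W(\cdot|x))\ \text{ for all }x,\qquad\sum_yQ(y)g(y)=H(Q)-I^*.$$

Thus $\log W(Y|x)+g(Y)$ has nonnegative mean under $W(\cdot|x)$, and $\log Q(Y)+g(Y)$ has mean $-I^*$ under $Q$. Let $V$ bound the variances of these finitely many random variables.

Put $G(y^n)=\sum_jg(y_j)$, and define two sets of output words:

$$A=\{MQ_C\ge e^{-G-n\gamma}\},\qquad B=\{Q^{\otimes n}\le e^{-G-nI^*+n\gamma}\}.$$

Given any codeword $x^n$, Chebyshev's inequality shows that

$$\log W^{\otimes n}(Y^n|x^n)+G(Y^n)\ge-n\gamma$$

with probability at least $1-V/(n\gamma^2)$. By (4), this event implies $Y^n\in A$. Hence $Q_C(A^c)\le V/(n\gamma^2)$. Chebyshev's inequality also gives $Q^{\otimes n}(B^c)\le V/(n\gamma^2)$.

On $A\cap B$ we have $Q^{\otimes n}\le Me^{-n(I^*-2\gamma)}Q_C$. Consequently

$$1-d(Q_C,Q^{\otimes n})=\sum_{y^n}\min\big(Q_C(y^n),Q^{\otimes n}(y^n)\big)\le Q_C(A^c)+Q^{\otimes n}(B^c)+Me^{-n(I^*-2\gamma)},$$

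which proves (b). ∎

In [1, Theorem 7], one memoryless source and channel is used for odd $n$ and another for even $n$. Let $I_1^*$ and $I_2^*$ be the corresponding minima. Along parity $j$, the Proposition shows that the error can tend to $0$ at any rate above $I_j^*$, and must tend to $1$ at any rate below $I_j^*$. The class $B_\delta$ constrains both parities, while for $B_\delta^*$ one suffices. Hence, at first order and for every $\delta\in[0,1)$,

$$S(B_\delta)=\max(I_1^*,I_2^*),\qquad S(B_\delta^*)=\min(I_1^*,I_2^*).$$
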